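\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\view}{\mathsf{view}}
\newcommand{\home}{\mathsf{home}}
\newcommand{\trunc}{\mathsf{trunc}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sublinear Proofs for Connectivity in Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An annotated streaming scheme lets a client with little memory check a claim about a data stream, using a proof from an untrusted server. Its total cost is the length of the proof plus the client's space. Known schemes for connectivity spell out a spanning tree or a cut, and so spend at least one bit on each of the $n$ vertices. Thaler proved that cost $\Omega(n)$ is unavoidable when updates toggle edges. He asked whether cost $o(n)$ is possible, for connectivity or bipartiteness, in the strict turnstile model, where insertions and deletions can be told apart.

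We show that it is, for simple graphs of every density. We give an online scheme of total cost $n/2^{\Omega(\log^{1/3} n)}$ that computes the exact number of connected components, and hence decides both problems. The proof never lists a label for each vertex. Instead, it supplies a few Fourier coefficients that turn every label into a low-degree function of a small part of a linear sketch. A system of flow conservation tests then forces every claimed cut to be either empty or dense enough to be caught by sampling.
\end{abstract}

\section{Introduction}\label{sec-intro}

In the annotated streaming model~\cite{CCMT}, a verifier reads its input once, in small space, while an untrusted prover supplies the answer together with a proof. The verifier sends no messages. Such help makes many graph problems tractable. For instance, triangle counting and maximum matching need quadratic space without a prover, but have schemes in which both proof length and space are $O(n\log n)$~\cite{Thaler}. For connectivity, however, a prover has been of little use. The problem can be solved in space $n\log^{O(1)}n$ with no help at all~\cite{AGM}, and no known scheme has total cost below~$n$.

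Thaler~\cite{Thaler} showed that this barrier is real in the XOR update model, where each update toggles an edge: there, connectivity and bipartiteness require total cost $\Omega(n)$. He left open whether either problem has a scheme of total cost $o(n)$ in the strict turnstile model~\cite[Section~5]{Thaler}. We give such a scheme for both.

\begin{theorem}\label{thm-main}
There is an online scheme of total cost $n/2^{\Omega(\log^{1/3} n)}$ that computes the number of connected components of a simple $n$-vertex graph presented as a strict turnstile stream. The same bound holds for connectivity and for bipartiteness.
\end{theorem}

Two examples show what has to be overcome. First, suppose that the graph is a union of two long cycles. The obvious proof that it is disconnected says which cycle contains each vertex, and this takes about $n$ bits. The prover could label only every $L$-th vertex along the cycles, since the graph determines the other labels. But recovering them means following up to $L$ edges, and the verifier must decide what to remember before it knows where those edges lead.

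Second, suppose that the graph consists of two dense halves. Even if the verifier is given the halves, it must rule out a crossing edge among $n^2/4$ candidates. The usual algebraic method needs the product of proof length and space to be at least about $n^2$ for this task.

\paragraph{Solution.}
To handle the first example, we distribute the vertices over the points of a Boolean cube, which we call \emph{sites}. A parallel program with $O(\log L)$ stages computes the labels. Its only form of communication is to translate a register across the cube. Outside a small fraction of the Fourier characters, every translation agrees with an operator that moves data only a short Hamming distance. The prover supplies the coefficients of the exceptional characters. Every label then becomes a low-degree polynomial in the data of a small Hamming ball. This ball does not depend on the graph, so the verifier can prepare for it in advance.

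To handle the second example, we put several flows on the edges and measure the net flow out of each claimed component. Edges inside a component cancel. Crossing edges may also cancel, but those at a single vertex all contribute with the same sign, because multiplicities are nonnegative. Combined with a tensor code, this shows that a cut that passes all measurements is either empty or has $\Omega(n^{1.96})$ edges. The verifier detects the latter case with a private sample.

\paragraph{Contributions.}
In \S\ref{sec-framework} we show how to verify a short parallel program by local tests. In \S\ref{sec-labels} we give a program that reduces the graph to a sublinear number of clusters. In \S\ref{sec-cuts} we prove the gap property for cuts, use it to verify both the presence and the absence of connections between clusters, and deduce Theorem~\ref{thm-main}. We discuss the origins of the ingredients in \S\ref{sec-related}.

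\paragraph{Scope.}
We use the online schemes of Chakrabarti, Cormode, Goyal and Thaler~\cite{CCGT}, whose presentation is followed in~\cite{Thaler}. As in~\cite{CCGT}, the honest prover opens with a short random seed, and soundness holds for every seed. There are no public coins and no computational assumptions. Multiplicities may be arbitrary during the stream, but must be $0$ or $1$ at its end. The model does not bound running time, and we have not optimised any constants.

\section{The Local Test Framework}\label{sec-framework}

This section develops the verification machinery. None of it is specific to connectivity.

\subsection{Preliminaries and Notation}\label{sec-prelim}

Logarithms are binary. We write $[P]$ for $1$ if $P$ holds and $0$ otherwise, $\one_S$ for the indicator vector of a set $S$, and $e_v$ for $\one_{\{v\}}$.

The input is a sequence of updates, each of which adds an integer to the multiplicity of a pair of distinct vertices from $V=\{0,\dots,n-1\}$. The final multiplicities $x_{uv}=x_{vu}\in\{0,1\}$ define the graph $G$. We put $x_{vv}=0$ and write $\Gamma(v)$ for the set of neighbours of $v$.

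In an \emph{online scheme}, the prover inserts annotation into the stream. Honest annotation depends only on the updates so far and on the prover's coins. The verifier reads the annotated stream once, using private coins, and either outputs a value or rejects. With the honest prover it must output the correct value with probability at least $2/3$. For every stream and every fixed annotation, it must output a wrong value with probability at most $1/3$. The \emph{total cost} is the length of the honest annotation plus the verifier's space, in bits.

Our annotation has three parts. A \emph{seed} precedes the stream. The stream is followed by \emph{advice}, and then by some univariate polynomials. The verifier stores all three parts and rejects any that is malformed or too long. A \emph{counter} is a linear function of $x$ with integer coefficients that can be computed from $n$ and the seed in space $n^{o(1)}$.

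We assume that $n$ is a sufficiently large power of $2^{2048}$. This can be arranged by adding isolated vertices, which increases $n$ by at most a constant factor. Put
\[
q=n^{1/16},\quad K=n^{1/1024},\quad r=\tfrac14\log n,\quad M=n^{3/4},\quad
s=\lfloor c_0r^{1/3}\rfloor,\quad L=2^s .
\]
The constant $c_0>0$ is chosen in the proof of Theorem~\ref{thm-local}; the constants in bounds of the form $O(s)$ and $L^{O(1)}$ do not depend on it. Let $p$ be the least prime with $\log p>2^{\sqrt{\log n}}$. We will often use the estimates
\[
\log n=L^{o(1)},\qquad L^{O(s)}=n^{o(1)},\qquad \log p=n^{o(1)},\qquad 2^{L^{O(1)}}<p .
\]

The set of \emph{sites} is $\Lambda=\{0,1\}^r$, with addition $\oplus$ and Hamming distance. Splitting binary expansions, we write each vertex as a pair $(\alpha,i)$ of a site $\alpha$ and an \emph{index} $i<M$.

A rational polynomial is \emph{integer-valued} if it maps integer points to integers. Such a polynomial is an integer combination of products of binomial coefficients, so it can be reduced modulo $p$ if its degree is less than $p$. Interpolating integer values on a box $\{0,\dots,d\}^m$ gives an integer-valued polynomial of degree at most $dm$.

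\subsection{Tests}

The verifier can check a sum of many terms, provided that each term has low degree and reads few counters.

\begin{definition}[Test]
A \emph{test} consists of vectors $a_0,\dots,a_{T-1}$ of $w$ counters each, polynomials $Q_0,\dots,Q_{T-1}$ over $\F_p$ in $w$ variables of degree at most $D=n^{o(1)}$, and a value $\nu\in\F_p$. It \emph{holds} if
\[
\sum_{\tau<T}Q_\tau(a_\tau)=\nu \quad\text{in }\F_p .
\]
The polynomials and $\nu$ may depend on the advice, but the choice of counters and the bound $D$ may not. Given the seed and the advice, each $Q_\tau$ must be computable on $\F_p^w$ in space $wn^{o(1)}$. The \emph{size} of the test is $\max(T,w)$.
\end{definition}

The next lemma is the standard one-message sum-check~\cite{AW,CCMT}.

\begin{lemma}\label{lem-test}
A test of size $m\le n$ can be checked with $mn^{o(1)}$ further bits of annotation and space. If it holds, the honest annotation is always accepted. Otherwise every annotation is accepted with probability at most $1/n$.
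\end{lemma}
\begin{proof}
Let $E_\tau$ be the Lagrange basis polynomials for the points $0,\dots,T-1$ of $\F_p$. Define
\[
a(\xi)=\sum_\tau E_\tau(\xi)\,a_\tau,\qquad
P(\xi)=\sum_\tau E_\tau(\xi)\,Q_\tau(a(\xi)).
\]
Then $P(\tau)=Q_\tau(a_\tau)$ and $\deg P\le T(D+1)$. The verifier picks a private random $\xi\in\F_p$ and maintains $a(\xi)$, which is linear in $x$. Once it has the advice, it computes $P(\xi)$ term by term. The prover sends a polynomial $P^*$ of degree at most $T(D+1)$, and the verifier checks that $\sum_\tau P^*(\tau)=\nu$ and $P^*(\xi)=P(\xi)$. If the test holds, $P^*=P$ passes. Otherwise the first check forces $P^*\ne P$, and the second passes with probability at most $T(D+1)/p\le 1/n$. \qed
\end{proof}

\begin{example}\label{ex-query}
Let $b_1,\dots,b_N$ be counters, where $N\le n^2$, and suppose that the advice claims $b_i=c_i$ for all $i$ in some set $I$. Assume that all $|b_i|$ and $|c_i|$ are at most $n^2$. The integer $\sum_{i\in I}(b_i-c_i)^2$ lies in $[0,p)$, so it vanishes modulo $p$ exactly when all the claims are true. Dividing the counters into $\lceil\sqrt N\rceil$ blocks expresses this as one test of size $O(\sqrt N)$.
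\end{example}

\subsection{Shifts and Corrections}

For $\delta\in\Lambda$, the \emph{shift} $\sigma_\delta$ acts on functions $X\colon\Lambda\to\mathbb{Q}$ by $(\sigma_\delta X)(\alpha)=X(\alpha\oplus\delta)$. For $y\in\Lambda$, let $\chi_y(\alpha)=(-1)^{y\cdot\alpha}$ and $\widehat X(y)=\sum_\alpha\chi_y(\alpha)X(\alpha)$. A shift may move data a long way, but a few Fourier coefficients account for all of the long-range movement. The argument is the interpolation method of Alman and Williams~\cite{AlW}; see \S\ref{sec-related} for related uses.

\begin{lemma}\label{lem-shift}
For all $\delta\in\Lambda$ and integers $1\le t\le r$, there are a set $\mathcal{Y}_\delta\subseteq\Lambda$ of size at most $2^{r+1}e^{-2t^2/r}$, rationals $\gamma_{\delta,y}$, and a linear operator $A_\delta$ such that, for all $X$,
\begin{equation}\label{eq-shift}
\sigma_\delta X=A_\delta X+\sum_{y\in\mathcal{Y}_\delta}\gamma_{\delta,y}\,\widehat X(y)\,\chi_y .
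\end{equation}
The value $(A_\delta X)(\alpha)$ depends only on the values of $X$ within distance $2t$ of $\alpha$. No denominator is divisible by $p$.
\end{lemma}
\begin{proof}
Let $d$ be the weight of $\delta$, and let $N$ be the sum of the operators $(I-\sigma_\epsilon)/2$ over the $d$ unit vectors $\epsilon$ in the support of $\delta$. Write $k(y)=|y\wedge\delta|$. Then
\[
N\chi_y=k(y)\chi_y,\qquad \sigma_\delta\chi_y=(-1)^{k(y)}\chi_y .
\]
Let $P$ interpolate $(-1)^k$ on the integers $k$ with $|k-d/2|\le t$, so that $\deg P\le 2t$. Put $A_\delta=P(N)$. Each application of $N$ moves data by distance at most one, which gives the locality claim.

Let $\mathcal{Y}_\delta=\{y:|k(y)-d/2|>t\}$. For uniform $y$, the number $k(y)$ is a sum of $d\le r$ fair bits, so Hoeffding's inequality gives the size bound. The operators $\sigma_\delta$ and $A_\delta$ agree on $\chi_y$ for $y\notin\mathcal{Y}_\delta$. Since $X=2^{-r}\sum_y\widehat X(y)\chi_y$, equation~\eqref{eq-shift} holds with $\gamma_{\delta,y}=2^{-r}\bigl((-1)^{k(y)}-P(k(y))\bigr)$. Every prime in a denominator is at most $2t<p$. \qed
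\end{proof}

\subsection{Shift Programs and the Localisation Theorem}

We now combine shifts with computation at the sites. Each site has $w\le ML^{O(1)}$ \emph{registers}. A \emph{state} $X$ assigns an integer $X(\alpha,i)$ to register $i$ at site $\alpha$, and $X(\alpha)$ is the vector of all registers at $\alpha$.

\begin{definition}[Shift Program]
A \emph{shift program} has an initial state $X_0$, whose entries are counters with values in $[0,n]$, and $h=O(s)$ \emph{stages}. Stage $j$ has a polynomial map $\Psi_{j,\alpha}$ for each site and a vector $\delta_{j,i}\in\Lambda$ for each register. It computes
\[
Y_j(\alpha)=\Psi_{j,\alpha}(X_{j-1}(\alpha)),\qquad
X_j(\alpha,i)=Y_j(\alpha\oplus\delta_{j,i},\,i).
\]
At each site, the stage also has $n^{O(1)}$ polynomials in $X_{j-1}(\alpha)$, called \emph{guards}. The stages may depend on the advice. All their polynomials must be integer-valued, have degree $L^{O(1)}$, be bounded in absolute value by $2^{L^{O(1)}}$ on $[0,n]^w$, and be computable modulo $p$ in space $wn^{o(1)}$.

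The run is \emph{valid} if all guards vanish. The program is \emph{safe} if, for every graph, seed and advice, all entries of $Y_j$ are bits whenever the guards of stages $1,\dots,j$ vanish.
\end{definition}

Let $\view(\alpha)$ list the counters $X_0(\beta)$ for all sites $\beta$ within distance $r/10$ of $\alpha$. The binary entropy of $1/10$ is below $1/2$, so there are at most $2^{r/2}=n^{1/8}$ such sites. A view therefore has $n^{7/8+o(1)}$ counters, and the choice of these counters does not depend on the advice.

\begin{theorem}[Localisation]\label{thm-local}
For every safe shift program there are $O(s)$ tests of size $n^{7/8+o(1)}$ and polynomial maps $\Phi_\alpha$ over $\F_p$ of degree $n^{o(1)}$, all depending on at most $n/L$ bits of additional advice $z$, such that:
\begin{enumerate}[(a)]
\item If the run is valid, then some $z$ makes all the tests hold.
\item If all the tests hold, then the run is valid and $X_h(\alpha)\equiv\Phi_\alpha(\view(\alpha))\pmod p$ for every site $\alpha$.
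\end{enumerate}
Each $\Phi_\alpha$ can be evaluated in space $n^{7/8+o(1)}$, given the seed and the advice.
\end{theorem}
\begin{proof}
Let $w\le ML^c$, and apply Lemma~\ref{lem-shift} with $t=\lceil\sqrt{(c+2)rs}\rceil$. Since $2th=O(s^{3/2}r^{1/2})$, we can choose $c_0$ so that $2th\le r/10$.

For every stage $j$, register $i$ and $y\in\mathcal{Y}_{\delta_{j,i}}$, the advice contains an integer $z_{j,i,y}$ of absolute value at most $2^r$. Its intended value is the Fourier coefficient of $Y_j(\cdot,i)$ at $y$. As $2^rM=n$ and $e^{-2t^2/r}\le L^{-2(c+2)}$, the number of bits is at most
\[
h\cdot ML^c\cdot 2^{r+1}e^{-2t^2/r}\cdot(r+2)\le n/L .
\]

Define a second run $\widetilde X_j,\widetilde Y_j$ over $\F_p$. It starts from $X_0$ and applies the same maps $\Psi_{j,\alpha}$. It replaces each shift by the right-hand side of~\eqref{eq-shift}, with $z_{j,i,y}$ in place of the Fourier coefficient. By induction, $\widetilde X_j(\alpha)$ and $\widetilde Y_j(\alpha)$ are polynomial maps of degree $L^{O(j)}$ in the initial counters within distance $2tj$ of $\alpha$. They are thus polynomials of degree $n^{o(1)}$ in $\view(\alpha)$. They can be evaluated stage by stage on shrinking balls around $\alpha$, in space $n^{7/8+o(1)}$. Let $\Phi_\alpha$ be the map that gives $\widetilde X_h(\alpha)$.

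Stage $j$ has two tests. In the first, $g$ ranges over the guards of that stage at $\alpha$:
\begin{gather}
\sum_\alpha\sum_g g\bigl(\widetilde X_{j-1}(\alpha)\bigr)^2=0, \label{eq-guard}\\
\sum_{i}\sum_{y\in\mathcal{Y}_{\delta_{j,i}}}
\Bigl(\sum_\alpha\bigl(\chi_y(\alpha)\widetilde Y_j(\alpha,i)-[\alpha=0]\,z_{j,i,y}\bigr)\Bigr)^{2}=0. \label{eq-fourier}
\end{gather}
The left side of~\eqref{eq-guard} has one term per site, which reads one view. After expanding the square, the left side of~\eqref{eq-fourier} has one term for each of the $n^{1/2}$ pairs of sites, which reads two views. Both tests therefore have the stated size.

For (a), use the intended values of $z$. The two runs then agree modulo $p$, and all the tests hold.

For (b), assume inductively that the guards before stage $j$ vanish and that $\widetilde X_{j-1}\equiv X_{j-1}$. The entries of $X_{j-1}$ lie in $[0,n]$, by safety if $j>1$. Hence the left side of~\eqref{eq-guard} is the residue of a sum of integer squares, and this sum is at most $2^{L^{O(1)}}<p$. So the guards of stage $j$ vanish. By safety, $Y_j$ consists of bits, and $\widetilde Y_j\equiv Y_j$. The left side of~\eqref{eq-fourier} is now the residue of a sum of integer squares of magnitude $n^{O(1)}$. So every $z_{j,i,y}$ has its intended value, and~\eqref{eq-shift} gives $\widetilde X_j\equiv X_j$. \qed
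\end{proof}

\section{Labelling Technique}\label{sec-labels}

We next construct a shift program that labels each vertex by a vertex of its own component, using few distinct labels on the large components. The program maintains for each vertex $v$, at the site of $v$, a set $S(v)$ of at most $L$ vertices from the component of $v$. It is stored in $L$ \emph{slots}, each with an occupancy bit and $\log n$ further bits. We write $\trunc(U)$ for the $L$ smallest elements of $U$, or all of $U$ if $|U|<L$.

Every polynomial below is a sum of $n^{O(1)}$ terms, or a product of two such sums. Each term is built from interpolants of explicit functions of $L^{O(1)}$ variables, each ranging over at most $4L+1$ values. The required bounds on degree, magnitude and space follow by enumerating the interpolation points. Registers that are needed later are copied with shift $0$.

\subsection{Extracting Neighbours}

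The first stage turns counters into the initial sets $S(v)$.

\begin{lemma}\label{lem-extract}
There are a seed of $n^{o(1)}$ bits, $L^{O(1)}$ initial counters per vertex, and a stage with the following properties. If its guards vanish, it outputs for each $v$ the bits of $\trunc(\{v\}\cup U_v)$, where $U_v\subseteq\Gamma(v)$ and either $U_v=\Gamma(v)$ or $|U_v|\ge L$. For every graph, the guards vanish with probability $1-o(1)$ over a random seed.
\end{lemma}
\begin{proof}
Put $J=3\log n$. The seed consists of $J$ polynomials of degree less than $4L$ over $\F_n$. Let $V_0=V$, and let $V_j$ contain those $u\in V_{j-1}$ at which the last bit of the $j$-th polynomial is $1$. For a random seed these bits are uniform and $4L$-wise independent within each level, and the levels are independent.

The \emph{profile} of a set $U\subseteq V$ lists the number of its elements in each residue class modulo each of the first $4L\log n+1$ primes. If $|U|\le4L$ and $u\notin U$, then $\prod_{u'\in U}|u-u'|\le n^{4L}$ has at most $4L\log n$ prime divisors, so some class containing $u$ has count zero. Thus the profile determines $U$ when $|U|\le 4L$. By interpolation, there is a polynomial map $\mathsf{dec}_v$ that sends the profile of any such $U$ to the bits of $\trunc(\{v\}\cup U)$.

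The initial counters of $v$ are the profiles $\pi_j$ of the sets $\Gamma(v)\cap V_j$ for $0\le j\le J$. The size $d_j$ of such a set is a sum of two of these counters. Let $\zeta(d)=\prod_{a=0}^{4L}(d-a)$, and let $\beta$ interpolate $[d<L]$ on $\{0,\dots,4L\}$. Put $b_j=\prod_{i>j}\beta(d_i)$. The guards are $b_j\zeta(d_j)$ for all $j$, and the output is
\[
b_0\,\mathsf{dec}_v(\pi_0)+\sum_{j\ge1}b_j\,(1-\beta(d_j))\,\mathsf{dec}_v(\pi_j).
\]
Let $m$ be the largest $j$ with $d_j\ge L$, or $0$ if there is none. Then $b_m=1$, so the guard at $m$ forces $d_m\le4L$. Conversely, suppose that $d_m\le4L$. For $j<m$ we have $b_j=0$, because $\beta(d_m)=0$. For $j>m$ we have $\zeta(d_j)=0$ and $\beta(d_j)=1$. Hence all guards vanish and the output is $\mathsf{dec}_v(\pi_m)$. We take $U_v=\Gamma(v)\cap V_m$.

If $d_m>4L$, then either $V_J\ne\emptyset$, or $d_j>4L$ and $d_{j+1}<L$ for some $j<J$. The first event has probability at most $n2^{-J}$. For fixed $v$ and $j$, the second has probability at most $e^{-L/2}$, by Hoeffding's inequality applied to $4L$ elements of $\Gamma(v)\cap V_j$. A union bound completes the proof. \qed
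\end{proof}

\subsection{Encoding Lookups as Shifts}

To enlarge the sets, each slot that holds a vertex $u$ must fetch $S(u)$. The address $u$ depends on the graph, and listing all addresses would take too much advice. We therefore route most lookups through hashed channels and put the answers to the rest in the advice.

\begin{lemma}\label{lem-lookup}
There are three stages, using $O(n\log n/L)$ bits of advice, which perform the simultaneous update
\begin{equation}\label{eq-grow}
S(v)\;\leftarrow\;\trunc\Bigl(S(v)\cup\bigcup_{u\in S(v)}S(u)\Bigr)
\end{equation}
and write only bits, provided that the guards of the first of them vanish. The other two have no guards. For every family of sets $S(v)$, some advice makes the guards vanish.
\end{lemma}
\begin{proof}
Each site has $ML$ slots, numbered in the same way at all sites. Put $W=2ML^4/2^r$. The advice consists of a map $g$ from indices to $\Lambda$, a map $f$ from slot numbers to $\{1,\dots,W\}$, and a \emph{cache}: a set $C$ of at most $2n/L^2$ vertices, with a claimed value of $S(u)$ for each $u\in C$. The two maps take $n^{3/4+o(1)}$ bits, so the advice has the stated length.

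For $u=(\alpha,i)$, let $\home(u)=\alpha\oplus g(i)$. A \emph{channel} is a block of $O(L\log n)$ registers, named by a pair $(\delta,\phi)\in\Lambda\times\{1,\dots,W\}$. There are $2ML^4$ channels. If slot $k$ at site $\alpha$ holds a vertex $u\notin C$, we say that it \emph{uses} the channel $(\alpha\oplus\home(u),f(k))$. Whether a given slot uses a given channel is a function of the $O(\log n)$ bits of that slot. The stages are as follows.
\begin{enumerate}
\item The guards require each cached value to agree, bit by bit, with the actual set. They also require $N(N-1)=0$ for each site and channel, where $N$ is the number of slots at that site that use the channel. Each site writes into each channel the coordinatewise sum, over the slots that use it, of the binary index of the vertex in the slot. Channel $(\delta,\phi)$ is then shifted by $\delta$. In addition, a copy of $S((\alpha,i))$ is shifted by $g(i)$, so that it arrives at its home.
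\item At each site $\mu$, a channel holding the index $i$ is overwritten with the copy of $S((\mu\oplus g(i),i))$ that is now stored there. This is a sum over $i$ of terms of degree $O(\log n)$. Channel $(\delta,\phi)$ is shifted by $\delta$ again, which returns it to its origin.
\item Each occupied slot takes its answer from the cache or from the channel it uses. The update~\eqref{eq-grow} is then a function of $O(L^2\log n)$ bits.
\end{enumerate}
If the guards vanish, each channel is used by at most one slot at each site. So all registers hold bits, and a slot holding $u$ obtains $S(u)$.

It remains to find good advice. Call $u$ \emph{popular} if more than $L^3$ slots in total hold it. There are at most $n/L^2$ popular vertices. Choose $f$ and $g$ uniformly at random. Say that two occupied slots at one site \emph{collide} if they have the same value of $f$ and their vertices have the same home. Distinct vertices with the same index have different homes, and vertices with different indices share a home with probability $2^{-r}$. So a slot holding an unpopular vertex collides with some other slot with probability at most
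\[
\frac{L^3+ML\,2^{-r}}{W}\le\frac{2ML\,2^{-r}}{W}=L^{-3}.
\]
Fix $f$ and $g$ for which at most $n/L^2$ such slots collide. Let $C$ contain their vertices and all popular vertices, with the correct values. \qed
\end{proof}

\subsection{The Labelling Program}

\begin{lemma}\label{lem-labels}
There is a safe shift program, with a seed of $n^{o(1)}$ bits and $(n/L)\log^{O(1)}n$ bits of advice, whose final state holds a \emph{label} $\lambda(v)\in V$ at the site of each vertex $v$, such that:
\begin{enumerate}[(a)]
\item In every valid run, $\lambda(v)$ lies in the component of $v$.
\item For every graph, with probability $1-o(1)$ over the seed, there are advice and a set $R$ of $O(n\log n/L)$ vertices for which the run is valid and, on each component, $\lambda$ is either constant or takes all its values in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The program initialises the sets by Lemma~\ref{lem-extract} and applies Lemma~\ref{lem-lookup} $s$ times. The advice also lists $R$. A last stage sets $\lambda(v)$ to the least element of $S(v)\cap R$, or of $S(v)$ if the intersection is empty. There are $3s+2$ stages. Safety and (a) follow from the two lemmas.

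For (b), the same lemmas provide a valid run. We claim that after $j$ updates, every set $S(v)$ of size less than $L$ contains all vertices within graph distance $2^j$ of $v$. For $j=0$ this is Lemma~\ref{lem-extract}. If an update produces a set of size less than $L$, then nothing was truncated and every set in the union had size less than $L$, so the radius doubles.

After $s$ updates, therefore, $S(v)$ has size $L$ or is the whole component of $v$. On a component with fewer than $L$ vertices, all the sets coincide and $\lambda$ is constant. On every other component, all the sets have size $L$. In any family of $L$-element sets, some vertex belongs to at least an $L/n$ fraction of them. Choosing such vertices greedily gives a set $R$ of size $O(n\log n/L)$ that meets every $S(v)$ of size $L$. \qed
\end{proof}

\section{Cut Reasoning \& Dense Graphs}\label{sec-cuts}

It remains to verify which labels belong to the same component.

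\subsubsection{Challenges}
The prover can afford to name edges that connect the labels, but the verifier cannot check an arbitrary edge: a single query to $n^2$ streamed bits already has total cost $\Omega(n)$~\cite{CCMT}. We first show that a checkable subgraph accounts for all but a few connections (\S\ref{sec-exposed}). We must then verify these last connections without checking their edges, and also verify that there are no others. One system of flows serves both purposes (\S\ref{sec-probes}).

\subsection{Exposed Edges}\label{sec-exposed}

Put $\Delta=n/q$, and recall that $J=3\log n$. We extend the seed by $2J$ affine permutations $f_1,\dots,f_{2J}$ of $\F_n$, which we identify with $V$. A \emph{cell} of $f_j$ is a set of one of the forms
\[
\{u:f_j(u)\equiv a \bmod \Delta\}\qquad\text{or}\qquad\{u:f_j(u)=a\},\qquad 0\le a<\Delta .
\]
For each vertex $v$ and cell $U$ we have the two counters $\sum_{u\in U}x_{uv}$ and $\sum_{u\in U}u\,x_{uv}$. There are $n^{31/16+o(1)}$ such counters. If a pair of them has the values $1$ and $u$, then $uv$ is an edge, whatever the seed. We call such an edge \emph{exposed}.

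\begin{lemma}\label{lem-exposed}
With probability $1-o(1)$ over the seed, at most $\sqrt n$ edges of $G$ join different components of the graph of exposed edges.
\end{lemma}
\begin{proof}
A random affine permutation sends any two distinct points to a uniform pair of distinct points. Call a vertex \emph{light} if its degree is at most $\Delta/2$, and \emph{heavy} otherwise. A given neighbour of a light vertex shares its residue cell of $f_j$ with another neighbour with probability at most $1/2$. So, except with probability $n^22^{-J}$, the maps $f_1,\dots,f_J$ expose every edge at a light vertex.

Let $W_j=\{u:f_j(u)<\Delta\}$. The singleton cells expose every edge that meets $W_j$. For a fixed set $U$, the size of $U\cap W_j$ has mean $|U|/q$ and variance at most $|U|/q$. By Chebyshev's inequality,
\begin{equation}\label{eq-hit}
|U|\ge 8q\quad\Longrightarrow\quad\Pr\bigl[\,|U\cap W_j|<|U|/(2q)\,\bigr]\le 1/2 .
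\end{equation}
So, except with probability $n2^{-J}$, the first $J$ maps expose at least $\Delta/(4q)$ edges at every heavy vertex.

Fix $f_1,\dots,f_J$ with both properties, and consider the components of the graph that they expose. At most $4qn/\Delta=4q^2$ of them contain a heavy vertex, and every edge between different components has two heavy endpoints. If two components are joined by more than $32q^2$ edges, then these edges have at least $8q$ endpoints. By~\eqref{eq-hit}, the remaining $J$ maps expose one of them, except with probability $2^{-J}$. Take a union bound over the pairs of components. At most $(4q^2)^2\cdot32q^2\le\sqrt n$ edges are left between different components of the exposed graph. \qed
\end{proof}

\subsection{Probes and the Gap Theorem}\label{sec-probes}

Write the vertices in base $q$, so that $V$ is a $16$-dimensional grid and the first four digits give the site. A \emph{line} is a set of $q$ vertices that agree in all digits but one. Partition $V$ into \emph{buckets} of $K$ consecutive vertices. Each bucket lies in one site.

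Choose a prime $q'$ with $q<q'<2q$. Let $H$ be the integer matrix with entries $H_{ia}=(a+1)^i\bmod q'$ for $0\le i<q/K$ and $0\le a<q$. Any $q/K$ of its columns form a nonsingular Vandermonde matrix modulo $q'$, so they are independent over $\mathbb{Q}$. For a vertex $u$ on a given line, $H_{iu}$ denotes the entry selected by the varying digit of $u$.

\begin{definition}[Probe]
A \emph{probe} is a triple $\theta=(\ell,B,i)$ of a line, a bucket and a row of $H$. Its \emph{boundary} in a graph with adjacency vector $x$ is
\[
\partial_\theta(x)=\sum_{u\in\ell}\sum_{v\in B}H_{iu}\,x_{uv}\,(e_u-e_v)\in\Z^V .
\]
A set $S\subseteq V$ is \emph{balanced} in the graph if $\langle\partial_\theta(x),\one_S\rangle=0$ for every probe $\theta$.
\end{definition}

One can think of a probe as sending $H_{iu}$ units of flow along each edge from $u\in\ell$ into $B$. The inner product is then the net flow out of $S$. It depends only on the edges that \emph{cross} $S$, meaning that they have exactly one endpoint in $S$. In particular, a set crossed by no edge is balanced. The converse fails only for very large cuts.

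\begin{theorem}[Gap]\label{thm-gap}
Let $S$ be balanced in a simple graph on $V$. If some edge crosses $S$, then at least $n^2/K^{33}$ ordered pairs of vertices are edges that cross $S$.
\end{theorem}
\begin{proof}
For a bucket $B$, define
\[
\rho_B(u)=\sum_{v\in B}x_{uv}\bigl([u\in S]-[v\in S]\bigr).
\]
For fixed $u$, all nonzero summands have the same sign. Hence $\rho_B(u)\ne0$ exactly when a crossing edge joins $u$ to $B$.

Balance says that the restriction of $\rho_B$ to every line lies in the kernel of $H$. Each restriction is therefore zero or has more than $q/K$ nonzero entries. A nonzero function with this property on a $d$-dimensional grid has at least $(q/K)^d$ nonzero entries. Indeed, a line through a nonzero entry meets at least $q/K$ nonzero parallel slices of dimension $d-1$, and induction applies to each slice. So every nonzero $\rho_B$ has at least $n/K^{16}$ nonzero entries.

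If some edge crosses $S$, then some $\rho_B$ is nonzero, so at least $n/K^{16}$ vertices are endpoints of crossing edges. They occupy at least $n/K^{17}$ buckets. Each such bucket $B'$ has $\rho_{B'}\ne0$, and so contributes at least $n/K^{16}$ crossing pairs $(u,v)$ with $v\in B'$. \qed
\end{proof}

Probes are also cheap to measure. For a fixed pair $(\ell,B)$, all $q/K$ boundaries are linear functions of the $2q$ counters
\begin{equation}\label{eq-counters}
\sum_{v\in B}x_{uv}\quad(u\in\ell),\qquad\qquad
\sum_{u\in\ell}H_{iu}\,x_{uv}\quad(v\in B,\ i<q/K),
\end{equation}
although the pair covers $qK$ entries of $x$. We group these counters so that each group needs the labels of only a few sites.

\begin{lemma}\label{lem-groups}
The pairs $(\ell,B)$ can be partitioned into $16n/\sqrt K$ groups, each of which involves $2n/\sqrt K$ of the counters~\eqref{eq-counters} and meets at most $q+1$ sites.
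\end{lemma}
\begin{proof}
There are $16n^2/(qK)$ pairs. Classify them by the direction of $\ell$, the set of sites that $\ell$ meets, and the site of $B$. Each class meets at most $q+1$ sites and has $M^2/(qK)$ or $M^2/K$ members. Both numbers are multiples of $n/(q\sqrt K)$, so each class splits into groups of that size. \qed
\end{proof}

\subsection{The Scheme}

The prover begins with random seeds for Lemmas~\ref{lem-labels} and~\ref{lem-exposed}. After the stream, it sends the following advice:
\begin{itemize}
\item the advice for the labelling program and for Theorem~\ref{thm-local};
\item a set $F$ of $O(n\log n/L)$ edges, each with a cell that is claimed to expose it;
\item a simple graph $Z$ on $V$ with at most $\sqrt n$ edges, whose adjacency vector we denote by $x^Z$;
\item a claimed label for every endpoint of an edge of $F\cup Z$;
\item the claimed number $k\le n$ of components.
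\end{itemize}
Replace the endpoints of the edges in $F$ by their claimed labels, and let $\kappa(a)$ be the least vertex in the component of $a$ in the resulting graph on $V$. Define $\kappa^*$ in the same way from $F\cup Z$. Both maps fix every vertex that is not a claimed label, so the verifier can compute and store them alongside the advice. The nonempty fibres of $\kappa\circ\lambda$ are called \emph{pieces}, and those of $\kappa^*\circ\lambda$ are called \emph{classes}. Every class is a union of pieces.

The verifier uses Lemma~\ref{lem-test} to check the following.
\begin{enumerate}[(T1),leftmargin=*]
\item The tests of Theorem~\ref{thm-local} for the labelling program.
\item The number of incorrect claimed labels is $0$.
\item Every edge of $F$ is exposed by its stated cell.
\item With $d^\theta=\partial_\theta(x)-\partial_\theta(x^Z)$,
\[
\sum_{\theta=(\ell,B,i)}\ \sum_{u,v\in\ell\cup B}
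d^\theta_u\,d^\theta_v\,\bigl[\kappa(\lambda(u))=\kappa(\lambda(v))\bigr]=0 .
\]
\item The number of vertices $v$ with $\kappa^*(\lambda(v))=v$ is $k$.
\end{enumerate}
In (T2), (T4) and (T5), each indicator is a function of at most $2\log n$ label bits. We take its multilinear interpolant and substitute the polynomials $\Phi_\alpha$ for these bits. The resulting degree is $n^{o(1)}$. Whenever (T1) holds, these sums are congruent to the integers just described. Those integers have magnitude $n^{O(1)}$, so equality modulo $p$ implies equality.

Finally, before the stream, the verifier privately chooses $10K^{33}$ independent uniform pairs $(u,v)\in V^2$. For each pair it maintains, modulo $p$, the value $x_{uv}$ and the views of the sites of $u$ and $v$. At the end it computes $\lambda(u)$ and $\lambda(v)$ with the maps $\Phi_\alpha$, rejecting if the results are not bits. It also rejects if a sampled pair is an edge between different classes. If all checks pass, it outputs $k$.

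\subsection{Proof of Theorem~\ref{thm-main}}

The sum in (T4) equals $\sum_\theta\sum_P\langle d^\theta,\one_P\rangle^2$, where $P$ ranges over the pieces. So (T4) says precisely that
\begin{equation}\label{eq-same}
\langle\partial_\theta(x),\one_P\rangle=\langle\partial_\theta(x^Z),\one_P\rangle
\qquad\text{for every probe $\theta$ and piece $P$.}
\end{equation}

\paragraph{Cost.}
The seeds and the advice take $(n/L)\log^{O(1)}n$ bits. The $O(s)$ tests in (T1) have size $n^{7/8+o(1)}$. So do (T2) and (T5), which have one term per site. By Example~\ref{ex-query}, (T3) has size $n^{31/32+o(1)}$. For (T4), use one term for each group of Lemma~\ref{lem-groups}. There are $16n/\sqrt K$ terms, and each reads
\[
2n/\sqrt K+(q+1)\,n^{7/8+o(1)}=O(n^{1-1/2048})
\]
counters. The private sample takes space $K^{33}n^{7/8+o(1)}\le n^{15/16}$. By Lemma~\ref{lem-test}, the total cost is
\[
(n/L)\log^{O(1)}n+n^{1-1/2048+o(1)}=n/2^{\Omega(\log^{1/3}n)} .
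\]

\paragraph{Completeness.}
With probability $1-o(1)$, the seeds satisfy Lemma~\ref{lem-labels}(b) and Lemma~\ref{lem-exposed}. The prover then sends advice that makes the run valid and makes (T1) hold.

If the endpoints of an edge have different labels, then both labels lie in $R$. Consider the graph on $R$ obtained from the exposed edges with distinct endpoint labels, and let $F$ consist of exposed edges that give a spanning forest of it. Then $|F|\le|R|$, and every exposed edge has both endpoints in one piece. Let $Z$ consist of all edges of $G$ between different pieces. By Lemma~\ref{lem-exposed}, there are at most $\sqrt n$ of them. The prover reports the labels, the cells and $k$ truthfully.

Tests (T2) and (T3) clearly hold. The edges that cross a piece are the same in $G$ and in $Z$, which gives~\eqref{eq-same}. No edge joins different classes, and $\kappa^*(\lambda(v))$ always lies in the component of $v$. So the classes are the components, and each contains exactly one fixed point of $\kappa^*\circ\lambda$. Hence (T5) holds, no sampled pair causes rejection, and the verifier outputs the correct value.

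\paragraph{Soundness.}
Fix a stream and an arbitrary annotation. If one of the tests does not hold, the verifier rejects with probability at least $1-1/n$. Assume that they all hold. By (T1), the run is valid, so $\lambda(v)$ lies in the component of $v$. By (T2) and (T3), the claimed labels are correct and $F$ consists of edges of $G$. Therefore each piece lies within a component. By~\eqref{eq-same}, a union of pieces is balanced in $G$ if and only if it is balanced in $Z$.

First let $S$ be a component of $G$. It is a union of pieces and is balanced in $G$, so it is balanced in $Z$. Since $2\sqrt n<n^2/K^{33}$, Theorem~\ref{thm-gap} applied to $Z$ shows that no edge of $Z$ crosses $S$. Thus the endpoints of each edge of $Z$ are connected in $G$, even if that edge is not in $G$. It follows that $\kappa^*(\lambda(v))$ lies in the component of $v$, and that every class lies within a component.

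Now let $S$ be a class. No edge of $Z$ crosses it, so it is balanced in $Z$ and hence in $G$. Suppose that an edge of $G$ crosses $S$. By Theorem~\ref{thm-gap} applied to $G$, a uniform pair is such an edge with probability at least $K^{-33}$. The classes are determined by the stream and the annotation, so they are independent of the private sample. By Theorem~\ref{thm-local}(b), the verifier computes the sampled labels correctly. It therefore rejects with probability at least $1-e^{-10}$.

In the remaining case, no edge crosses any class. Then the classes are the components, each contains exactly one fixed point of $\kappa^*\circ\lambda$, and (T5) says that $k$ is correct.

\paragraph{Connectivity and Bipartiteness.}
The graph is connected exactly when $k=1$. For bipartiteness, we also run the scheme on the double cover of $G$. This is the simple graph on $V\times\{0,1\}$ with edges $(u,0)(v,1)$ and $(u,1)(v,0)$ for each edge $uv$, and each update of $G$ gives two updates of it. A component of $G$ lifts to two components if it is bipartite, and to one otherwise. So $G$ is bipartite exactly when its double cover has $2k$ components. The error probabilities of the two runs add up to less than $1/3$. \qed

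\section{Related Work}\label{sec-related}

Annotated streams were introduced by Chakrabarti, Cormode and McGregor; see the journal version with Thaler~\cite{CCMT}, which includes schemes of near-linear total cost for connectivity and bipartiteness. Chakrabarti, Ghosh and Thaler~\cite{CGT} developed further trade-offs between proof length and space for graph problems. The closest work on the upper-bound side is that of Chakrabarti, Cormode, Goyal and Thaler~\cite{CCGT}, whose costs depend on the number of edges. Their prover still exhibits a spanning tree to show connectivity. From them we take the ideas of letting the prover choose hash functions, using nonnegativity to check for collisions, and listing the exceptions afterwards.

On the lower-bound side, Thaler~\cite{Thaler} proved that proof length $c_a$ and space $c_v$ satisfy $(c_a+n)c_v=\Omega(n^2)$ for both of our decision problems in the XOR model. Theorem~\ref{thm-main} thus separates the two update models for these problems. Ghosh and Shah~\cite{GS} prove lower bounds for $k$-connectivity in a further update model. Zhang~\cite{Zhang} recently showed that the nondeterministic communication complexity of connectivity is $\Theta(n\log n)$, so the verifier's coins are essential in a scheme such as ours.

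Lemma~\ref{lem-test} is the protocol of Aaronson and Wigderson~\cite{AW} in streaming form. Lemma~\ref{lem-shift} belongs to the study of matrix rigidity, and we do not claim it as new. Interpolation on the middle layers of the cube was used by Alman and Williams~\cite{AlW}. Sparse-plus-low-rank decompositions for matrices defined by abelian groups appear in work of Dvir and Edelman~\cite{DE} and Dvir and Liu~\cite{DL}. Earlier, Pudl\'ak, R\"odl and Sgall~\cite{PRS} found protocols with unexpectedly short messages for shifts and permutations. As described by Gaspers~\cite[Remark~9]{Gaspers}, O'Donnell's exposition of OpenAI's refutation of the exponential time hypothesis~\cite{OpenAI} also replaces the flip of all bits by a polynomial in single-bit flips, with a correction of small rank. What our application needs in addition is Theorem~\ref{thm-local}, in which a streaming verifier checks the corrections for a growing number of adaptive stages.

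Growing bounded neighbourhoods and choosing leaders among them, as in \S\ref{sec-labels}, is a familiar technique in parallel connectivity algorithms~\cite{KNP,ASSWZ}. Subsampling at geometric rates and cancelling the edges inside a set are the basis of the graph sketches of Ahn, Guha and McGregor~\cite{AGM}. Those sketches are reliable only if their randomness is honest. Our prover must know the flows in order to prove anything about them, which is why we need the deterministic Theorem~\ref{thm-gap}. Its proof uses the standard distance bound for tensor codes. Finally, Lemma~\ref{lem-exposed} is a crude relative of the theorem of Holm et al.~\cite{HKTZZ} that a random $k$-out subgraph leaves few edges between its components.

\section{Conclusions and Future Work}

We have shown that the components of a dynamically streamed simple graph can be counted with less than one bit of proof and memory per vertex. The same holds for deciding connectivity and bipartiteness, which answers Thaler's question for simple graphs. Three questions remain. First, our saving is larger than any power of $\log n$ but smaller than any power of $n$, because the radii of successive stages add up. We do not know whether total cost $n^{1-\varepsilon}$ is possible. Second, the degree of the polynomials in Lemma~\ref{lem-extract} would grow with the final edge multiplicities, so the proof does not cover multigraphs with polynomially large multiplicities. Third, it would be interesting to remove the opening seed, so that the entire annotation follows the stream.

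\end{document}
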